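# A short martingale construction of the boundary local time of super-Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hughes constructed the boundary local time of one-dimensional super-Brownian motion as the limit of the measures $\lambda^{2\lambda_0}X(t,x)e^{-\lambda X(t,x)}dx$. His proof rests on a long computation of exact two-point asymptotics. We give a short proof that needs only one-point estimates. We condition on the process slightly before time $t$ and bound the remaining variance by Itô's formula and the Cauchy–Schwarz inequality. The proof also gives a polynomial rate in $L^2$ and almost sure convergence without passing to a subsequence.

## 1. Introduction

Let $X$ be super-Brownian motion on $\mathbb R$, whose density solves $\partial_tX=\frac12\partial_x^2X+\sqrt X\,\dot W$. Write $P_\mu$ for its law started from a finite measure $\mu$, and $\mathbb N_0$ for its canonical measure. Put

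$$BZ_t=\partial\{x:X(t,x)=0\},\qquad F(x)=\mathbb N_0\big(X(1,x)>0\big).$$

Let $Af=\frac12f''-\frac x2f'$ be the Ornstein–Uhlenbeck generator, and let $-\lambda_0$ be the top eigenvalue of $A-F$. For $\lambda>0$ define

$$L^\lambda_t(dx)=\lambda^{2\lambda_0}X(t,x)e^{-\lambda X(t,x)}\,dx .$$

### Previous results

Mueller, Mytnik and Perkins [MMP] showed that $\frac12<\lambda_0<1$ and that the mean of $L_t^\lambda$ converges as $\lambda\to\infty$. They conjectured that $L_t^\lambda$ itself converges.

Hughes [H, Theorem 1.1] proved the conjecture. Under both $P_\mu$ and $\mathbb N_0$, he showed that $L_t^\lambda$ converges in measure, and almost everywhere along a subsequence, to a finite measure $L_t$ supported on $BZ_t$. He also showed that $L^\lambda_t(\phi)\to L_t(\phi)$ in $L^2$ for bounded continuous $\phi$.

Hughes and Perkins [HP] used $L_t$ to prove that $\dim BZ_t=2-2\lambda_0$ almost surely on $\{X_t\ne0\}$. Li and Sun [LS] recently used moment estimates for the density of $L^\lambda_t$ in their proof of pathwise nonuniqueness for the density equation.

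Hughes's proof is the only one I know. It computes the exact limit of $\mathbb N_0(L_t^\lambda(\phi)L_t^{\lambda'}(\phi))$. This takes a two-point Feynman–Kac formula, limit theorems for killed Ornstein–Uhlenbeck bridges, and a chain of six approximation lemmas [H, §§2, 5]. A further argument treats $P_\mu$. Hong's analogous construction for the boundary of the range in dimensions 2 and 3 [Ho] also goes through exact second-moment asymptotics.

### The result

**Theorem 1.** *Let $t>0$, and let $Q$ be $\mathbb N_0$ or $P_\mu$, where $\mu$ is any finite measure. There is a random finite measure $L_t$, supported on $BZ_t$, with the following properties.*

*(a) $L_t^\lambda\to L_t$ weakly as $\lambda\to\infty$, both $Q$-almost everywhere and in $Q$-measure.*

*(b) There are a universal $\delta>0$ and a constant $K=K(t,Q)$ such that, for all bounded Borel $\phi$ and all $\lambda\ge1$,*

$$\|L^\lambda_t(\phi)-L_t(\phi)\|_{L^2(Q)}\le K\|\phi\|_\infty\lambda^{-\delta}.$$

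This contains the whole of [H, Theorem 1.1]. The rate, and the almost everywhere convergence of the full family, are new to my knowledge. They lead to a description of $L_t$ as an occupation density (Corollary 6).

The main novelty is the proof, which has two ingredients.

1. For fixed $r>0$, the conditional expectation of $L_t^\lambda(\phi)$ at time $t-r$ is explicit. It converges as $\lambda\to\infty$ by one-point asymptotics (Lemma 2).
2. The variance accumulated during $[t-r,t]$ is $O(r^{1-\lambda_0})$, uniformly in $\lambda$ (Lemma 3).

Lemma 3 replaces the entire two-point analysis. We do not need, and do not rederive, the explicit two-point formula of [H]. No result of [H] is used. Lemma 2 is a version of results in [MMP, §4] that [H] takes as input, and we prove it here too.

## 2. Standard facts

Let $p_r$ and $S_r$ be the Brownian kernel and semigroup, and let $m(dx)=p_1(x)dx$. The norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$ refer to Lebesgue measure. Constants $C$ are universal, and constants $K$ may depend on $t$ and $\mu(1)$. Both may change from line to line.

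**(F1) Martingale problem** [P, §§II.5, III.1, III.4]. Under $P_\mu$, $X$ is a continuous measure-valued Markov process, with filtration $(\mathcal F_s)$. Every moment of $X_s(1)$ is bounded for $s\le t$. For $t>0$, $X_t$ almost surely has a continuous, compactly supported density. There is a martingale measure $N$ such that, for $f\in C_b^{1,2}$,

$$dX_s(f_s)=X_s\big(\partial_sf_s+\tfrac12f_s''\big)\,ds+\int f_s(z)\,N(ds,dz).$$

The integrals of $f$ and $g$ against $N$ have covariation $\int X_s(f_sg_s)\,ds$.

**(F2) Clusters** [P, §II.7]. We have $\mathbb N_0(X_t\neq0)=2/t$. Under $P_{\delta_0}$, $X_t$ is the sum of a Poisson$(2/t)$ number of independent clusters with law $\mathbb N_0(X_t\in\cdot\mid X_t\ne0)$. Restricting to the event that there is exactly one cluster gives

$$\mathbb N_0\big(\Phi(X_t)\big)\le e^{2/t}E_{\delta_0}\Phi(X_t)\qquad\text{for measurable }\Phi\ge0\text{ with }\Phi(0)=0.\tag{1}$$

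**(F3) Laplace transform** [P, Theorem II.5.11], [MMP, §§1, 3]. The even function $V_r^\lambda(x)=\mathbb N_0(1-e^{-\lambda X(r,x)})$ satisfies

$$E_\mu e^{-\lambda X(r,x)}=e^{-\mu(V_r^\lambda(\cdot-x))},\qquad V^\lambda_r=\lambda p_r-\tfrac12\int_0^rS_{r-s}\big((V^\lambda_s)^2\big)\,ds,\tag{2}$$

and $V_r^\lambda(x)=r^{-1}V_1^{\lambda\sqrt r}(x/\sqrt r)$. As $\lambda\to\infty$ it increases to $V_r^\infty(x)=r^{-1}F(x/\sqrt r)$. The function $F$ is positive, continuous and integrable, and it vanishes at infinity.

**(F4) The eigenvalue** [MMP, Theorem 2.3 and Proposition 3.4]. The operator $A-F$ is self-adjoint on $L^2(m)$, with discrete spectrum $-\lambda_0>-\lambda_1\ge\cdots$. Its normalized top eigenfunction $\psi_0$ is positive, and $\frac12<\lambda_0<1$.

The bounds on $\lambda_0$ are elementary. The differential equation for $F$ says that $F/p_1$ is the ground state of $-A+F/2$, with eigenvalue $\frac12$. Doubling the potential strictly increases the minimum of the Rayleigh quotient, and less than doubles it.

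## 3. One-point asymptotics

Define

$$u_r^\lambda(x)=\lambda^{2\lambda_0}\,\partial_\lambda V^\lambda_r(x)=\lambda^{2\lambda_0}\,\mathbb N_0\big(X(r,x)e^{-\lambda X(r,x)}\big)>0.$$

By concavity in $\lambda$, we have $\partial_\lambda V_r^\lambda\le V_r^\lambda/\lambda\le p_r$. The scaling of $V$ gives

$$u_r^\lambda(x)=r^{-\lambda_0-1/2}\,u_1^{\lambda\sqrt r}(x/\sqrt r).\tag{3}$$

We may differentiate the integral equation in (2) with respect to $\lambda$, because $V_s^\lambda\,\partial_\lambda V_s^\lambda\le\lambda s^{-1/2}p_s$. With the semigroup property this gives

$$u^\lambda_r=S_{r-q}u^\lambda_q-\int_q^rS_{r-s}(V^\lambda_su^\lambda_s)\,ds,\qquad 0<q<r.\tag{4}$$

The functions $V=V^\lambda$ and $u=u^\lambda$ are bounded away from time $0$. By parabolic regularity they belong to $C_b^{1,2}([\varepsilon,t]\times\mathbb R)$ for $0<\varepsilon<t$, and

$$\partial_rV=\tfrac12V''-\tfrac12V^2,\qquad \partial_ru=\tfrac12u''-Vu.\tag{5}$$

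**Lemma 2.** *There are $c_0>0$ and $\gamma\in(0,\frac12)$ such that, with $u_r^\infty(x)=c_0r^{-\lambda_0}\psi_0(x/\sqrt r)p_r(x)$, the following hold for all $r,\lambda\in(0,\infty)$:*

$$\|V_r^\lambda\|_1\le Cr^{-1/2},\qquad\|u_r^\lambda\|_1\le Cr^{-\lambda_0},\qquad\|u_r^\lambda\|_\infty\le Cr^{-\lambda_0-1/2},\tag{6}$$

$$r^{\lambda_0}\|u_r^\lambda-u_r^\infty\|_1+r\|V_r^\lambda-V_r^\infty\|_\infty\le C(\lambda^2r)^{-\gamma}.\tag{7}$$

*Proof.* As in [MMP, §4], we pass to Ornstein–Uhlenbeck variables, prove a rough bound, and then improve it.

By scaling we may take $r=1$. The first bound follows from $V_1^\lambda\le F$. By (4), $u_1^\lambda\le S_{1/2}u^\lambda_{1/2}$, so

$$\|u_1^\lambda\|_\infty\le\|u^\lambda_{1/2}\|_1\le2\,\|u_1^{\lambda/\sqrt2}\|_1.\tag{8}$$

Thus the third bound follows from the second. For $\lambda\le1$ the remaining claims are trivial, since $u_1^\lambda\le p_1$.

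*Change of variables.* For $\lambda=e^{\tau/2}\ge1$ put

$$G_\tau=u_1^\lambda/p_1,\qquad g_\tau=e^{-\lambda_0\tau}G_\tau\in(0,1],\qquad D_\tau=F-V_1^\lambda\ge0 .$$

Scaling gives, for $s=e^\sigma\ge1$,

$$u_s^1(x)=p_s(x)\,g_\sigma(x/\sqrt s),\qquad V_s^1(x)=s^{-1}(F-D_\sigma)(x/\sqrt s).$$

The Gaussian law of a Brownian bridge gives, for bounded $f$ and $s<s'$,

$$S_{s'-s}\big[p_s\,f(\cdot/\sqrt s)\big](x)=p_{s'}(x)\,\big(e^{\log(s'/s)A}f\big)(x/\sqrt{s'}).$$

So equation (4) for $u^1$, between times $1$ and $e^\tau$, reads

$$g_\tau=e^{\tau A}g_0-\int_0^\tau e^{(\tau-\sigma)A}\big[(F-D_\sigma)g_\sigma\big]\,d\sigma .$$

Moving the bounded potential $F$ into the generator, we obtain in $L^2(m)$

$$G_\tau=T_\tau G_0+\int_0^\tau T_{\tau-\sigma}(D_\sigma G_\sigma)\,d\sigma,\qquad T_\tau=e^{\tau(A-F+\lambda_0)}.\tag{9}$$

*Boundedness.* Each $T_\tau$ is a contraction, so Gronwall's lemma yields

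$$\|u_1^\lambda\|_1\le\|G_\tau\|_{L^2(m)}\le\exp\int_0^\tau\|D_\sigma\|_\infty\,d\sigma.\tag{10}$$

By Dini's theorem on $[-\infty,\infty]$, $\|D_\tau\|_\infty\to0$. Hence (10) and (8) give $\|u_1^\lambda\|_\infty\le\lambda^{o(1)}$ as $\lambda\to\infty$. Since $\lambda_0>\frac12$, it follows that

$$\|D_\tau\|_\infty\le\int_\lambda^\infty\theta^{-2\lambda_0}\|u_1^\theta\|_\infty\,d\theta\le\lambda^{1-2\lambda_0+o(1)}.$$

Fix $0<\gamma<\min(\lambda_0-\frac12,\lambda_1-\lambda_0)$. Then $\|D_\tau\|_\infty\le Ce^{-\gamma\tau}$, which is the bound on $V$ in (7). Inserting this in (10) shows that $G_\tau$ is bounded in $L^2(m)$. This proves (6).

*Convergence.* Let $\Pi$ be the orthogonal projection onto $\psi_0$, so that $\|T_\tau-\Pi\|\le e^{-(\lambda_1-\lambda_0)\tau}$. Define $c_0$ by

$$c_0\psi_0=\Pi G_0+\int_0^\infty\Pi(D_\sigma G_\sigma)\,d\sigma.$$

Then $c_0>0$, because $G_\sigma>0$, $D_\sigma\ge0$ and $\psi_0>0$. Subtracting from (9),

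$$\|G_\tau-c_0\psi_0\|_{L^2(m)}\le e^{-(\lambda_1-\lambda_0)\tau}+C\int_0^\tau e^{-(\lambda_1-\lambda_0)(\tau-\sigma)}e^{-\gamma\sigma}d\sigma+C\int_\tau^\infty e^{-\gamma\sigma}d\sigma\le Ce^{-\gamma\tau}.$$

The left side is at least $\|u_1^\lambda-u_1^\infty\|_1$, which completes (7). ∎

## 4. The variance bound

Fix $t>0$, work under $P_\mu$, and write $E=E_\mu$. For $0\le s<t$ and $\lambda\in(0,\infty]$ define

$$a_s(x)=X_s\big(u^\lambda_{t-s}(\cdot-x)\big),\qquad b_s(x)=X_s\big(V^\lambda_{t-s}(\cdot-x)\big),$$

$$\ell_s(x)=a_s(x)e^{-b_s(x)},\qquad M_s^\lambda(\phi)=\int\phi(x)\,\ell_s(x)\,dx .$$

Now let $\lambda<\infty$ and let $\phi$ be bounded and Borel. Differentiating the first identity in (2) in $\lambda$ and using the Markov property, we get

$$\ell_s(x)=E\big[\lambda^{2\lambda_0}X(t,x)e^{-\lambda X(t,x)}\,\big|\,\mathcal F_s\big],\qquad M_s^\lambda(\phi)=E\big[L_t^\lambda(\phi)\,\big|\,\mathcal F_s\big].$$

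In particular, $\ell_s(x)$ is a bounded martingale in $s$. The variable $L_t^\lambda(\phi)$ is bounded by a multiple of $X_t(1)$, and it is $\mathcal F_{t-}$-measurable because $X$ is continuous. Therefore

$$M_s^\lambda(\phi)\to L_t^\lambda(\phi)\quad\text{in }L^2\text{ as }s\uparrow t.\tag{11}$$

**Lemma 3.** *For $0<\lambda<\infty$, $0<r\le t$ and bounded Borel $\phi$,*

$$E\big(L_t^\lambda(\phi)-M^\lambda_{t-r}(\phi)\big)^2\le K\,r^{1-\lambda_0}\,E L_t^\lambda(\phi^2).$$

*Proof.* Abbreviate $u=u_{t-s}^\lambda(\cdot-x)$, $v=V^\lambda_{t-s}(\cdot-x)$, $a=a_s(x)$ and $b=b_s(x)$. By (F1) and (5), for $s<t$,

$$da=X_s(uv)\,ds+\int u\,N(ds,dz),\qquad db=\tfrac12X_s(v^2)\,ds+\int v\,N(ds,dz).$$

Apply Itô's formula to $f(a)e^{-b}$ with $f\in C^2$. The terms containing $X_s(uv)$ cancel, as do those containing $X_s(v^2)$. This leaves

$$d\big(f(a)e^{-b}\big)=\tfrac12f''(a)e^{-b}X_s(u^2)\,ds+e^{-b}\int\big(f'(a)u-f(a)v\big)\,N(ds,dz).\tag{12}$$

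*Step 1: take $f(a)=a^2$.* The drift is $e^{-b}X_s(u^2)\le\|u\|_\infty\ell_s(x)$, and $E\ell_s(x)=\ell_0(x)$. Localization, Fatou's lemma and (6) give

$$E\big[a_s(x)^2e^{-b_s(x)}\big]\le\ell_0(x)\Big(\mu(1)\|u^\lambda_t\|_\infty+\int_{t-s}^t\|u_q^\lambda\|_\infty\,dq\Big)\le K(t-s)^{1/2-\lambda_0}\,\ell_0(x).\tag{13}$$

*Step 2: take $f(a)=a$.* Then $d\ell_s(x)=\int k_s(x,z)\,N(ds,dz)$, where

$$k_s(x,z)=e^{-b_s(x)}\big(u_{t-s}^\lambda(z-x)-a_s(x)V_{t-s}^\lambda(z-x)\big).$$

For $t-r<t'<t$, the increments of $\ell(x)$ and $\ell(y)$ over $[t-r,t']$ therefore have covariance

$$E\int_{t-r}^{t'}X_s\big(k_s(x,\cdot)k_s(y,\cdot)\big)\,ds.$$

Integrate this against $\phi(x)\phi(y)\,dx\,dy$. Fubini's theorem applies to the increments because $\int\ell_s(x)dx\le\|u^\lambda_{t-s}\|_1X_s(1)\in L^2$. Letting $t'\uparrow t$ and using (11), we obtain

$$E\big(L_t^\lambda(\phi)-M_{t-r}^\lambda(\phi)\big)^2\le\int_{t-r}^tEJ_s\,ds,\qquad J_s=\int\Big(\int|\phi(x)k_s(x,z)|\,dx\Big)^2X_s(dz).\tag{14}$$

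*Step 3: Cauchy–Schwarz.* Treat the two terms of $k_s$ separately, with weights $u_{t-s}^\lambda(z-x)dx$ and $V_{t-s}^\lambda(z-x)dx$ respectively:

$$\Big(\int|\phi(x) k_s(x,z)|\,dx\Big)^2\le2\int\phi(x)^2e^{-2b}\Big(\|u\|_1\,u^\lambda_{t-s}(z-x)+\|v\|_1\,a^2\,V^\lambda_{t-s}(z-x)\Big)dx .$$

Integrating against $X_s(dz)$ turns the two kernels into $a$ and $b$. Since $be^{-b}\le1$,

$$J_s\le2\int\phi^2e^{-2b}\big(\|u\|_1\,a+\|v\|_1\,a^2b\big)\,dx\le2\int\phi^2\big(\|u\|_1\,ae^{-b}+\|v\|_1\,a^2e^{-b}\big)\,dx .$$

By (6) and (13), each of the two terms in the last bracket has mean at most $K(t-s)^{-\lambda_0}\ell_0(x)$. Hence

$$EJ_s\le K(t-s)^{-\lambda_0}\int\phi(x)^2\ell_0(x)\,dx=K(t-s)^{-\lambda_0}\,EL_t^\lambda(\phi^2).$$

Insert this in (14) and use $\lambda_0<1$. ∎

## 5. Proof of Theorem 1

We work under $P_\mu$ until the last step.

**Convergence in $L^2$.** Let $\phi$ be Borel with $|\phi|\le1$, let $0<r\le t$, and put $s=t-r$. For non-negative numbers,

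$$|ae^{-b}-a'e^{-b'}|\le|a-a'|+a|b-b'|.$$

Consequently

$$|M_s^\lambda(\phi)-M_s^\infty(\phi)|\le X_s(1)\,\|u_r^\lambda-u_r^\infty\|_1+X_s(1)^2\,\|u_r^\lambda\|_1\,\|V_r^\lambda-V_r^\infty\|_\infty .$$

By Lemma 2, the right side has $L^2$ norm at most $Kr^{-3}\lambda^{-2\gamma}$. Also $EL_t^\lambda(1)\le\mu(1)\|u_t^\lambda\|_1\le K$. Lemma 3 and the triangle inequality now give, for $\lambda'\ge\lambda\ge1$,

$$\|L_t^\lambda(\phi)-L_t^{\lambda'}(\phi)\|_{L^2}\le K\big(r^{(1-\lambda_0)/2}+r^{-3}\lambda^{-2\gamma}\big).$$

Take $r=t\lambda^{-\gamma/2}$ and $\delta=\gamma(1-\lambda_0)/4$. Then $L_t^\lambda(\phi)$ is Cauchy in $L^2$, and its limit $\Lambda(\phi)$ satisfies

$$\|L_t^\lambda(\phi)-\Lambda(\phi)\|_{L^2}\le K\lambda^{-\delta}.\tag{15}$$

**Almost sure convergence.** Along $\theta_n=n^{1/\delta}$ the squares of the bounds (15) are summable. So $L_t^{\theta_n}(\phi)\to\Lambda(\phi)$ almost surely. If $\phi\ge0$, then $\lambda^{-2\lambda_0}L_t^\lambda(\phi)$ is non-increasing in $\lambda$. Thus, for $\theta_n\le\lambda\le\theta_{n+1}$,

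$$(\theta_n/\theta_{n+1})^{2\lambda_0}L_t^{\theta_{n+1}}(\phi)\le L_t^\lambda(\phi)\le(\theta_{n+1}/\theta_n)^{2\lambda_0}L_t^{\theta_n}(\phi).$$

Since $\theta_{n+1}/\theta_n\to1$, we get $L_t^\lambda(\phi)\to\Lambda(\phi)$ almost surely as $\lambda\to\infty$.

**The limit measure.** Apply this to a countable family of continuous functions $\phi:\mathbb R\to[0,1]$ that contains $1$ and determines finite measures. Almost surely, the measures $(L_t^\lambda)_{\lambda\ge1}$ have bounded mass and are carried by the compact support of $X_t$. They are therefore weakly relatively compact. All their limit points as $\lambda\to\infty$ agree on the countable family. Hence $L_t^\lambda$ converges weakly, almost surely.

Define $L_t$ as the weak limit when it exists, and as $0$ otherwise. It is a measurable function of $X_t$. The complement of $BZ_t$ is the union of the open set $\{X(t,\cdot)>0\}$ and the interior of the zero set. On both sets, the density of $L_t^\lambda$ tends to $0$ locally uniformly. So $L_t$ is supported on $BZ_t$.

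For continuous $\phi$ with $|\phi|\le1$ we have $\Lambda(\phi)=L_t(\phi)$ almost surely, so (15) is the bound in (b). By bounded convergence and Fatou's lemma, the class of Borel $\phi:\mathbb R\to[-1,1]$ satisfying

$$\|L^\lambda_t(\phi)-L_t(\phi)\|_{L^2}\le K\lambda^{-\delta}$$

is closed under pointwise limits. It therefore contains all such Borel functions. This proves the theorem under $P_\mu$.

**The canonical measure.** Define $L_t$ by the same function of $X_t$. Apply (1) with $\Phi$ the indicator that convergence or the support property fails, and then with $\Phi=(L_t^\lambda(\phi)-L_t(\phi))^2$. This gives almost everywhere convergence, the support property and (b) under $\mathbb N_0$. Convergence in measure follows, because all the measures vanish outside $\{X_t\ne0\}$, which has finite $\mathbb N_0$-measure. ∎

## 6. Consequences

This section is not needed for Theorem 1. Corollaries 4 and 5 are results of [H] that follow quickly from the estimates above. Corollary 6 appears to be new.

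**Corollary 4 (mean measure).** *For bounded Borel $\phi$,*

$$\mathbb N_0\big(L_t(\phi)\big)=c_0t^{-\lambda_0}\int\phi(\sqrt t z)\,\psi_0(z)\,m(dz),$$

$$E_\mu L_t(\phi)=\int\phi(x)\,\mu\big(u_t^\infty(\cdot-x)\big)\,e^{-\mu(V_t^\infty(\cdot-x))}\,dx.$$

*In particular, $\{L_t\ne0\}$ has positive measure under $\mathbb N_0$, and under $P_\mu$ if $\mu\neq0$.*

*Proof.* We have $\mathbb N_0(L_t^\lambda(\phi))=\int\phi\,u_t^\lambda\,dx$ and $E_\mu L_t^\lambda(\phi)=M_0^\lambda(\phi)$. Let $\lambda\to\infty$, using (7) and Theorem 1(b). ∎

**Corollary 5 (energy).** *Under $P_\mu$ and $\mathbb N_0$, $L_t$ is atomless almost everywhere, and $\iint|x-y|^{-p}L_t(dx)L_t(dy)$ has finite mean for $0<p<2-2\lambda_0$.*

*Proof.* By (1) it suffices to treat $P_\mu$. Let $I$ be an interval of length $\varepsilon\le\sqrt t$, and put $r=\varepsilon^2$. By Cauchy–Schwarz and (13),

$$E\big[M_{t-r}^\lambda(1_I)^2\big]\le\varepsilon\int_IE\big[\ell_{t-r}(x)^2\big]dx\le K\varepsilon^{2-2\lambda_0}\,EL_t^\lambda(I).$$

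Combining this with Lemma 3 and letting $\lambda\to\infty$ gives

$$E\big[L_t(I)^2\big]\le K\varepsilon^{2-2\lambda_0}EL_t(I).$$

Summing over $I=[j\varepsilon/2,\,j\varepsilon/2+\varepsilon]$, $j\in\mathbb Z$, we get

$$E\,(L_t\times L_t)\{|x-y|\le\varepsilon/2\}\le K\varepsilon^{2-2\lambda_0}.$$

Letting $\varepsilon\to0$ shows that there are no atoms. Summing over dyadic scales, and using $E[L_t(1)^2]<\infty$ for large distances, bounds the energy. ∎

**Corollary 6 (occupation density).** *Almost everywhere under $P_\mu$ and $\mathbb N_0$, as $\varepsilon\downarrow0$,*

$$\varepsilon^{1-2\lambda_0}\,1\{0<X(t,x)\le\varepsilon\}\,dx\ \longrightarrow\ \frac{L_t(dx)}{(2\lambda_0-1)\,\Gamma(2\lambda_0)}\qquad\text{weakly}.$$

*Proof.* Fix an outcome for which $X_t$ has compact support and $L_t^\lambda\to L_t$. Let $\phi\ge0$ be bounded and continuous. Put $\beta=2\lambda_0-1$ and $H(\varepsilon)=\int\phi(x)1\{0<X(t,x)\le\varepsilon\}\,dx$. As $\lambda\to\infty$,

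$$\lambda^\beta\int_0^\infty e^{-\lambda y}\,dH(y)=\lambda^\beta\int_\lambda^\infty\theta^{-2\lambda_0}L_t^\theta(\phi)\,d\theta\ \longrightarrow\ \frac{L_t(\phi)}{\beta}.$$

Karamata's Tauberian theorem [BGT, Theorem 1.7.1′] says that if the left side tends to $c\ge0$, then $\varepsilon^{-\beta}H(\varepsilon)\to c/\Gamma(1+\beta)$ as $\varepsilon\downarrow0$. ∎

An analogue of Corollary 6 for the boundary of the range in dimensions 2 and 3 is Conjecture 1 of [Ho]. We do not address that setting here.
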